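\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Comparison principle and convergence of minimizing movements for mean curvature flow with a rough contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

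\begin{document}
\maketitle

\begin{abstract}
We study mean curvature flow with a prescribed contact angle that is not Lipschitz continuous. In smooth containers of any dimension, we prove a comparison principle and the convergence of the capillary minimizing movement scheme for a class of discontinuous angles, including chemical patterns that jump across Lipschitz hypersurfaces of the wall. On a flat or mean concave wall, both results extend to all uniform limits of such angles. They therefore hold for every continuous angle, whatever its modulus of continuity, and come with stability and gradient estimates that involve no derivative of the angle. The reason is that a hyperbolic neighborhood of a subsolution is a subsolution with a strictly better contact angle. Finally, we construct an angle on the boundary of the half-plane, smooth except at one point, for which the scheme fails to converge for a whole interval of level sets.
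\end{abstract}

\noindent\textbf{MSC codes.} 35D40, 53E10, 35K93, 35B51

\section{Introduction}

\subsection{Brief background}

Let $\Omega\subset\R^d$ $(d\ge2)$ be a connected open set with smooth boundary. We assume that $\Omega$ is bounded, or has bounded complement, or is the half-space $\{x_d>0\}$. We call $\pO$ the \emph{wall} and write $\nu$ for its outer unit normal. Let $\beta$ be a Borel function on the wall with $\|\beta\|:=\sup|\beta|<1$. We consider sets $E(t)\subset\cO$ whose boundaries move by mean curvature in $\Omega$ and meet the wall at the angle $\arccos(-\beta)$, measured inside $E(t)$. If these sets are the superlevel sets of a function $u$, then
\begin{equation}\label{eq:ls}
\begin{cases}
u_t=|\nabla u|\dv(\nabla u/|\nabla u|)&\text{in }\Omega\times(0,\infty),\\
\nabla u\cdot\nu+\beta|\nabla u|=0&\text{on }\pO\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\cO.
\end{cases}
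\end{equation}
Throughout, $u_0\ge0$ is continuous with compact support in $\cO$. For bounded $\Omega$ this covers all continuous data, after adding a constant.

The minimizing movement scheme with time step $h>0$ replaces a set $E$ by a minimizer of
\begin{equation}\label{eq:mms}
F\longmapsto P(F;\Omega)+\int_{\pO}\beta_h\chi_F\,d\mathcal H^{d-1}+\frac1h\int_Fd_{E}\,dx .
\end{equation}
Here $P$ is the perimeter, $\chi_F$ is understood on the wall as a trace, and $d_E$ is the geodesic signed distance to $E$. We allow any Borel coefficients with $\sup_h\|\beta_h\|<1$ and
\begin{equation}\label{eq:bh}
\beta_*(x)\le\liminf_{h\to0,\,y\to x}\beta_h(y)\le\limsup_{h\to0,\,y\to x}\beta_h(y)\le\beta^*(x)\qquad(x\in\pO),
\end{equation}
where $\beta_*$ and $\beta^*$ are the semicontinuous envelopes. Examples are $\beta_h=\beta$, mollifications, and uniform approximations. Running the scheme on all superlevel sets of $u_0$ gives a \emph{discrete solution} $u^h$ (Definition~\ref{def:discrete}).

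\subsection{The previous result for Lipschitz angles}

Eto and Giga \cite{EG24,EG25} introduced the level-set form of this scheme. They proved its convergence in convex containers when $|\nabla\beta|$ is bounded by the curvature of the wall. Eto and Jang removed both restrictions.

\begin{proposition}[\cite{EJ}]\label{prop:EJ}
Let $\Omega$ be bounded, let $\beta$ be Lipschitz, and let smooth functions $\beta_h$ converge uniformly to $\beta$. Then the level-set scheme converges locally uniformly to the viscosity solution of \eqref{eq:ls}.
\end{proposition}

The Lipschitz assumption does not come from the scheme. Bellettini and Kholmatov \cite{BK} constructed subsequential limits of \eqref{eq:mms} in the half-space for bounded measurable $\beta$. It comes from the comparison theorems of Barles \cite{B99} and Ishii--Sato \cite{IS}, which identify the limit. The assumption excludes the basic inhomogeneous wall, one made of two materials, on which contact lines are pinned at the jump of $\beta$. It also excludes general H\"older continuous angles. We ask whether the evolution is determined by its data in these cases, and whether the scheme always selects a single limit.

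\subsection{The statement of our main results}

\begin{defn}\label{def:P}
We call $\beta$ \emph{directionally Lipschitz} if there is a smooth tangent vector field $e$ on $\pO$ with the following property. For each compact $K\subset\pO$ there is $L$ such that, for all small $\delta>0$,
\begin{equation}\label{eq:P}
\beta^*(y)\le\beta_*(x)+L\delta\qquad\text{whenever }x\in K,\ y\in\pO,\ |y-x-\delta e(x)|\le\delta .
\end{equation}
\end{defn}

The choice $e=0$ gives the locally Lipschitz functions. The main examples are the patterns
\[
\beta=\beta_0+\sum_{j=1}^N a_j\chi_{D_j},
\]
where $\beta_0$ and $a_j\ge0$ are Lipschitz, and the $D_j$ are Lipschitz domains in the wall whose boundaries are disjoint, or are smooth and cross transversally. One takes for $e$ a large field pointing strictly out of each $D_j$. A term with $a_j\le 0$ is handled by passing to the complement of $D_j$. The jumps may also be dense: any function on $\R^{d-1}$ that is nonincreasing in each variable satisfies \eqref{eq:P} with $e=(2,\dots,2)$.

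We call the wall \emph{mean concave} if $\dv_{\pO}\nu\le0$. This is the case of a droplet on a plane or on the outside of a mean convex solid.

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{enumerate}[label=\rm(\alph*)]
\item $\beta$ is directionally Lipschitz;
\item the wall is mean concave and $\beta$ is a uniform limit of directionally Lipschitz functions.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $u$ is a subsolution, $v$ is a supersolution, and $u(\cdot,0)\le v(\cdot,0)$ in $\cO$, then $u\le v$ in $\Omega\times[0,\infty)$.
\item Problem \eqref{eq:ls} has a unique viscosity solution $u$. Every family of discrete solutions $u^h$ converges to $u$ locally uniformly in $\Omega\times[0,\infty)$ as $h\to0$.
\item Let $\lambda>0$ and $\{u_0>\lambda\}\subset E_0\subset\{u_0\ge\lambda\}$. For small $h$, every discrete flow from $E_0$ contains any given compact subset of $\{u>\lambda\}\subset\Omega\times[0,\infty)$ and misses any given compact subset of $\{u<\lambda\}$.
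\end{enumerate}
If $\beta$ is locally Lipschitz in case {\rm(a)}, or continuous in case {\rm(b)}, then $\Omega$ may be replaced by $\cO$ in {\rm(i)--(iii)}.
\end{theorem}

Case (a) contains Proposition~\ref{prop:EJ}. Case (b) covers \emph{every continuous angle in every dimension}. For $d=2$ it covers every $\beta$ that has one-sided limits at each point, in particular every $\beta$ of bounded variation, once $\beta$ is taken right-continuous. By (iii), the limit of the discrete flows from $\{u_0\ge\lambda\}$ is unique up to null sets for all but countably many $\lambda$. The general statement is made in the open set because the contact lines of different levels can be pinned at the same jump.

Case (b) has a quantitative form. On a mean concave wall there are $\Lambda\ge0$ and a smooth function $\rho$ on $\cO$, with bounded gradient, such that
\begin{equation}\label{eq:rho}
\rho>0\ \text{in }\Omega,\qquad \rho=0,\ \nabla\rho=-\nu\ \text{on }\pO,\qquad \tr_\Pi\nabla^2\rho\ge-\Lambda\rho\ \text{ for all hyperplanes }\Pi
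\end{equation}
(Lemma~\ref{lem:rho}). If $\R^d\setminus\Omega$ is convex, we can take $\rho=\dist(\cdot,\pO)$ and $\Lambda=0$. Let $\dist_\rho$ be the distance of the metric $|dx|/\rho$ on $\Omega$, and let $\omega$ be the modulus of continuity of $u_0$ with respect to it.

\begin{theorem}\label{thm:stab}
Let $\beta$ and $\tilde\beta$ satisfy {\rm(b)}, and let $u$ and $\tilde u$ be the corresponding solutions with datum $u_0$. For $x,y\in\Omega$ and $t\ge0$,
\[
|u(x,t)-\tilde u(y,t)|\le\omega\Big(e^{\Lambda t}\max\big\{\dist_\rho(x,y),\ \|\artanh\beta-\artanh\tilde\beta\|\big\}\Big).
\]
In particular, in the half-space, if $A:=\|x_d\nabla u_0\|_{L^\infty}<\infty$, then for all times
\[
x_d|\nabla u|\le A,\qquad |u-\tilde u|\le A\,\|\artanh\beta-\artanh\tilde\beta\| .
\]
\end{theorem}

Our last result shows that one discontinuity without a one-sided limit can destroy the convergence. Hence Theorem~\ref{thm:main} does not extend to the measurable coefficients of \cite{BK}. The failure is not due to an exceptional fattening level.

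\begin{theorem}\label{thm:counter}
Let $\Omega$ be the half-plane. There are a coefficient $\beta$, smooth away from the origin with $\|\beta\|=3/4$, a datum $u_0$, numbers $0<\lambda_1<\lambda_2$ and $t_*>0$, a disc $U\subset\Omega$, and time steps $h_j\to0$ with the following property. With $\beta_h=\beta$, all discrete solutions satisfy
\[
u^{h_j}(\cdot,t_*)\ge\lambda_2\ \text{ in $U$ for odd }j,\qquad u^{h_j}(\cdot,t_*)\le\lambda_1\ \text{ in $U$ for even }j .
\]
\end{theorem}

We now explain the new points. Doubling the variables at distance $\delta$ compares the angles at two different points, and the usual correction at the wall absorbs a mismatch of order $\delta$ only. In case (b) we first enlarge the subsolution by $\eps$ in the metric $|dx|/\rho$, which is hyperbolic in the half-space. The contact line does not move, so no mismatch arises. The interior inequality survives, and the boundary inequality improves by $\eps$ in the variable $\artanh\beta$ (Proposition~\ref{prop:dilation}). A more regular angle then fits into the gap.

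In case (a) we use a shifted distance with a corner in the normal direction, which fits all contact angles at once. A stretching of time lets us couple the two tangent planes so that the corner contributes no second derivative. No gradient estimate for the discrete problem is needed.

\subsection{Literature}

Without a wall, the scheme is due to Almgren--Taylor--Wang \cite{ATW} and Luckhaus--Sturzenhecker \cite{LS}, and its level-set form to Chambolle \cite{Ch}. De Gennaro--Stuvard \cite{DGS} recently proved that its limits give Brakke flows for $d\le7$. With a wall, Kholmatov \cite{Kh} proved consistency with smooth flows of droplets in $\R^3$, and Hensel--Laux \cite{HL} proved weak-strong uniqueness for constant angles. These works do not address uniqueness past singularities for rough angles.

Several of our tools have precedents. Measuring the distance between two flows in a complete conformal metric is the idea behind Ilmanen's localized avoidance principle \cite[Appendix C]{CCMS}; see also Colding--Minicozzi \cite{CM}. Lemma~\ref{lem:interior} is a form of that principle, and the interior part of Proposition~\ref{prop:dilation} is a variant of it. What we add is the effect of such a metric on the contact angle. Sup-convolutions with variable radius go back to Caffarelli \cite{Ca}, and shifted doubling to Soner \cite{So}. For right angles, Bao--Haslhofer \cite{BH} found a modified distance that is monotone along the flow. The passage to the limit follows Barles--Souganidis \cite{BS}.

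\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:avoid}, the core of the paper, proves the avoidance principle. Theorems~\ref{thm:main} and~\ref{thm:stab} are proved in Section~\ref{sec:conv}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance to the wall}

Let $s=\dist(\cdot,\pO)$. This function is smooth in a collar of the wall, and $\nabla s=-\nu$ on the wall. For a vector $p$ at a wall point, $p^\top$ denotes its tangential part. With $\gamma(a)=a/\sqrt{1-a^2}$ we have
\begin{equation}\label{eq:gamma}
p\cdot\nu+a|p|>0\iff p\cdot\nu+\gamma(a)|p^\top|>0\qquad(|a|<1).
\end{equation}

\begin{lemma}\label{lem:rho}
If the wall is mean concave, a function $\rho$ as in \eqref{eq:rho} exists.
\end{lemma}
\begin{proof}
In the half-space take $\rho=x_d$. Otherwise the wall is compact. Let $m$ be the length of the projection of $\nabla s$ onto $\Pi$. Since $\nabla^2s\,\nabla s=0$, and $\Delta s\ge0$ on the wall, we have $\tr_\Pi\nabla^2s\ge-C(s+m^2)$ in the collar. Hence $\tr_\Pi\nabla^2(s+Cs^2)\ge-2Cs$ where $2Cs\le1$. Extend $s+Cs^2$ from a thin collar to a positive function that is constant near infinity.
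\end{proof}

For $x_0\in\cO$ and a small ball $B=B_r(x_0)$, there is a smooth function $f_0$ on $\overline B\cap\cO$ with
\begin{equation}\label{eq:f0}
f_0(x_0)<\min_{\partial B\cap\cO}f_0,\qquad \nabla f_0\cdot\nu>\|\beta\|\,|\nabla f_0|\ \text{ on }\overline B\cap\pO .
\end{equation}
Indeed, take $|x-x_0|^2$ if $x_0\in\Omega$, and $|x-x_0|^2+\eta e^{-s/\eta^2}$ with small $\eta>0$ if $x_0\in\pO$.

\subsection{Viscosity solutions}

For a smooth function $\varphi(x,t)$ put
\[
\mathcal L[\varphi]=\varphi_t-\max\{\tr_\Pi\nabla^2\varphi:\ \Pi\text{ a hyperplane orthogonal to }\nabla\varphi\}.
\]
We consider the following alternative at a point $(x,t)$:
\begin{equation}\label{eq:alt}
\mathcal L[\varphi]\le0,\qquad\text{or}\qquad x\in\pO\ \text{ and }\ \nabla\varphi\cdot\nu+\beta_*(x)|\nabla\varphi|\le0 .
\end{equation}

\begin{defn}
An upper semicontinuous function $u$ on $\cO\times[0,\infty)$ is a \emph{subsolution} if \eqref{eq:alt} holds at every local maximum of $u-\varphi$ with $t>0$. A function $v$ is a \emph{supersolution} if $-v$ has this property for the coefficient $-\beta$. We always require $u$ and $v$ to be bounded and nonnegative, with bounded support on bounded time intervals. A \emph{viscosity solution} of \eqref{eq:ls} is a function on $\Omega\times[0,\infty)$ that is the restriction of both a subsolution and a supersolution with initial value $u_0$.
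\end{defn}

\begin{defn}
A relatively closed set $E\subset\cO\times[0,T)$ is a \emph{$\beta$-subflow} if \eqref{eq:alt} holds at every local minimum of $\varphi|_E$ with $t>0$. We write $E(t)$ for its time slices. We call $E$ \emph{bounded} if it is bounded on compact time intervals.
\end{defn}

A $\beta$-subflow is also a $\tilde\beta$-subflow for $\tilde\beta\le\beta$. We use two standard facts.
\begin{enumerate}[label=(V\arabic*)]
\item The subsolution property holds for $u$ if and only if every set $\{u\ge\lambda\}$ is a $\beta$-subflow. Likewise, the supersolution property holds for $v$ if and only if every set $\{v\le\lambda\}$ is a $(-\beta)$-subflow. Decreasing intersections of subflows are subflows. These statements follow from invariance under relabeling and stability under relaxed limits \cite{CIL,G}, which use only the semicontinuity of the boundary operator.
\item At interior points where $\nabla\varphi=0$, it suffices to check \eqref{eq:alt} when also $\nabla^2\varphi=0$ \cite{BG}. At wall points where $\nabla\varphi=0$, \eqref{eq:alt} is trivial.
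\end{enumerate}

\begin{lemma}\label{lem:nojump}
If $E$ is a $\beta$-subflow, $(x_0,t_0)\in E$ and $t_0>0$, then $\dist(x_0,E(t))\to0$ as $t\uparrow t_0$.
\end{lemma}
\begin{proof}
Take $B$ and $f_0$ as in \eqref{eq:f0}, and fix $N>d\max|\nabla^2f_0|$. Suppose that $E(t_1)\cap\overline B=\emptyset$, where $0<N(t_0-t_1)<\min_{\partial B}f_0-f_0(x_0)$. Let $\eta(t)$ be smooth and nondecreasing, vanish for $t\le t_0$, and blow up at some $t_2\in(t_0,T)$. Then $\varphi=f_0+Nt+\eta(t)$ attains its minimum over $E\cap(\overline B\times[t_1,t_2))$ at a point of $B\times(t_1,t_2)$. There \eqref{eq:alt} fails, a contradiction.
\end{proof}

\subsection{Discrete flows and discrete solutions}

Let $\dist_\Omega$ be the geodesic distance in $\cO$, and set $d_E=\dist_\Omega(\cdot,E)-\dist_\Omega(\cdot,\cO\setminus E)$. We call $F\subset\cO$ \emph{normalized} if every relatively open set that meets $F$ meets it in positive measure, and the same holds for $\cO\setminus F$. Every measurable set has a normalized representative, namely its points of density one relative to $\Omega$.

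\begin{defn}\label{def:discrete}
A \emph{discrete flow} from a bounded set $E_0$ is a sequence $(E_k)$ in which $E_{k+1}$ is a normalized minimizer of \eqref{eq:mms} with $E=E_k$. The sets $\emptyset$ and $\cO$ stay fixed. We write $E^h(t)=E_{\lfloor t/h\rfloor}$. A function $u^h\ge0$ is a \emph{discrete solution} if, for all but countably many $\lambda>0$, some discrete flow from $\{u_0\ge\lambda\}$ satisfies
\[
\{u^h(\cdot,t)>\lambda\}\subset E^h(t)\subset\{u^h(\cdot,t)\ge\lambda\}\qquad\text{for all }t\ge0 .
\]
\end{defn}

Minimizers exist because the capillary energy is lower semicontinuous in $L^1$ when $\|\beta_h\|<1$ \cite{Mo,BK}. All $E_k$ stay in a compact set independent of $k$ and $h$. Indeed, in an exterior domain, intersecting with a large ball lowers \eqref{eq:mms}. In the half-space, the divergence theorem gives the same conclusion for $\{x\cdot n\le c\}$ with $|n|=1$, $n_d\ge\sup_h\|\beta_h\|$ and $c$ large, and finitely many such half-spaces cut out a pyramid.

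By submodularity there are a smallest and a largest minimizer, and both increase with $E$. The largest minimizers, taken with their points of density one, give nested flows from the sets $\{u_0\ge\lambda\}$. Hence discrete solutions exist.

\begin{remark}
The approximate solutions of \cite{EG25,EJ} are discrete solutions; the coefficient $\beta^h$ of \cite{EJ} is our $-\beta_h$. By the coarea formula, their superlevel sets are the largest minimizers of \eqref{eq:mms}. These functions are continuous in $x$, so their superlevel sets are normalized except at the countably many local maximum values.
\end{remark}

\section{Avoidance principle for rough contact angles}\label{sec:avoid}

The goal of this section is the following statement.

\begin{proposition}\label{prop:avoid}
Assume {\rm(a)} or {\rm(b)}. Let $E$ be a bounded $\beta$-subflow and $V$ a $(-\beta)$-subflow on $[0,T)$, with $E(0)\cap V(0)=\emptyset$. Then $E(t)\cap V(t)\subset\pO$ for all $t$. If $\beta$ is locally Lipschitz in case {\rm(a)}, or continuous in case {\rm(b)}, then $E\cap V=\emptyset$.
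\end{proposition}

We may assume that $T<\infty$.

\subsection{A two-point inequality}

For small $\sigma>0$ we stretch time:
\[
\widehat E=\{(x,T-a(T-t)):\ (x,t)\in E,\ |a-1|\le\sigma\}\cap\{t\ge0\}.
\]
This set is relatively closed and bounded, and it contains $E$. By compactness we can fix $\sigma$ so that $\widehat E(t)\cap V(t)=\emptyset$ for $t\le2\sigma T$.

Suppose that $\varphi|_{\widehat E}$ has a local minimum at $(x,T-a(T-t))$, at a time larger than $\sigma T$. Varying $a$ shows that $a=1+\sigma$ if $\varphi_t>0$ and $a=1-\sigma$ if $\varphi_t<0$. Thus $a\varphi_t=\varphi_t+\sigma|\varphi_t|$. Testing $E$ with $\varphi(x,T-a(T-t))$, we find that $\widehat E$ satisfies \eqref{eq:alt} for $t>\sigma T$, with the first inequality improved to
\begin{equation}\label{eq:improved}
\mathcal L[\varphi]+\sigma|\varphi_t|\le0 .
\end{equation}
Set
\[
\cZ=\{(x,y,t):\ \sigma T<t<T,\ x\in\widehat E(t),\ y\in V(t)\}.
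\]

\begin{lemma}\label{lem:two}
Let a smooth function $\Psi$ have a local minimum on $\cZ$ at $(x,y,t)$, with $p=\nabla_x\Psi\ne0$ and $q=\nabla_y\Psi\ne0$. Assume that
\begin{equation}\label{eq:viol}
p\cdot\nu+\beta_*(x)|p|>0\ \text{ if }x\in\pO,\qquad q\cdot\nu-\beta^*(y)|q|>0\ \text{ if }y\in\pO .
\end{equation}
Let $(X_i)$ and $(Y_i)$ be orthonormal bases of $p^\perp$ and $q^\perp$, and let $|\mu^{-2}-1|\le\sigma$. Then
\begin{equation}\label{eq:two}
\Psi_t\le\sum_{i=1}^{d-1}\nabla^2_{x,y}\Psi(Z_i,Z_i),\qquad Z_i=(\mu X_i,Y_i).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that the minimum is strict. Then $\Psi(x,y,t)+j(t-t')^2$ has local minima $((x_j,t_j),(y_j,t_j'))$ on $\widehat E\times V$ that converge to $((x,t),(y,t))$. Let $H_j$ be its full Hessian there, and let $\eps>0$.

We apply the theorem of sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $\widehat E$ and $V$. It gives matrices with $\operatorname{diag}(A,A')\le H_j+\eps H_j^2$. Paired with the corresponding first derivatives, $A$ and $A'$ are limits of the derivatives of test functions for $\widehat E$ and $V$ at nearby points. By \eqref{eq:viol} and semicontinuity, these test functions violate the boundary inequality when $j$ is large.

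Choose bases $X_i^j\to X_i$ and $Y_i^j\to Y_i$ orthogonal to the spatial gradients at the minima. Since $\mu^{-2}c\le c+\sigma|c|$ for all $c\in\R$, \eqref{eq:improved} and \eqref{eq:alt} give
\[
\Psi_t+2j(t_j-t_j')\le\mu^2\sum_iA(X_i^j,X_i^j),\qquad -2j(t_j-t_j')\le\sum_iA'(Y_i^j,Y_i^j).
\]
Add these inequalities, let $\eps\to0$, and then let $j\to\infty$.
\end{proof}

We call $(x_0,y_0,t_0)\in\cZ$ a \emph{first contact} for a continuous function $\Phi$ if $\Phi=0$ there and $\Phi\ge0$ at the nearby points of $\cZ$ with $t<t_0$. By Lemma~\ref{lem:nojump}, each point of $\cZ$ is a limit of points of $\cZ$ with earlier times $t_j$. In particular, an earliest point of $\cZ\cap\{\Phi\le0\}$ is a first contact.

If smooth functions $\Phi_j$ converge uniformly to $\Phi$ near a first contact, then
\begin{equation}\label{eq:pen}
\Psi_j=\Phi_j+|x-x_0|^4+|y-y_0|^4+(t-t_0)^2+\frac{(t_0-t_j)^2}{t_0-t}
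\end{equation}
has local minima on $\cZ\cap\{t<t_0\}$ that converge to the contact. This is because $\Psi_j\to0$ along the approximating points. At these minima, the added terms contribute $o(1)$ to the spatial derivatives and at least $o(1)$ to the time derivative. Hence Lemma~\ref{lem:two} also holds at a first contact of a smooth function.

\begin{lemma}\label{lem:interior}
Every point $(x_0,t_0)\in\widehat E\cap V$ with $x_0\in\Omega$ is a limit of points of $\widehat E\cap V$ with $t<t_0$.
\end{lemma}
\begin{proof}
Otherwise the two sets are disjoint in some $\overline{B_R(x_0)}\times[t_1,t_0)$, where $\overline{B_R(x_0)}\subset\Omega$, $t_1>\sigma T$ and $2d(t_0-t_1)<R^2$. For $x\in\overline{B_R(x_0)}$ and $t\ge t_1$ put
\[
f=R^2-|x-x_0|^2-2d(t-t_1),\qquad\Phi=|x-y|-\delta f_+^2 .
\]
For small $\delta$ we have $\Phi>0$ on $\cZ\cap\{t=t_1\}$, while $\Phi(x_0,x_0,t_0)<0$. So there is a first contact before $t_0$. There $x\ne y$, hence $f>0$, and both points lie in $\Omega$.

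The angle between $p^\perp$ and $q^\perp=(x-y)^\perp$ is $O(\delta f)$. Take $\mu=1$, and take bases related by the rotation in the plane of $p$ and $q$. Then the component of $X_i-Y_i$ orthogonal to $x-y$ is $O(\delta^2f^2)$. Now \eqref{eq:two} gives $4d\delta f\le4(d-1)\delta f+C\delta^3f^2$, which is false for small $\delta$.
\end{proof}

\subsection{Directionally Lipschitz angles}

\begin{proof}[Proof of Proposition~\ref{prop:avoid} in case {\rm(a)}]
Suppose that $\widehat E(T_1)\cap V(T_1)\cap\Omega\ne\emptyset$ for some $T_1<T$. All points below lie in a fixed compact neighborhood of $\bigcup_{t\le T_1}\widehat E(t)$. Extend $e$ to the collar, constant along normals, so that $e\cdot\nabla s=0$.

\medskip
\textbf{Step 1. The test function.}
Put $M=\gamma(\|\beta\|)+1$. Step 4 produces a constant $C_1\ge1$ that depends only on $d$ and $M$. Let $\alpha=1/C_1$ and $g(\tau)=(1-\tau)^{-\alpha}$. On $[0,1)$ we have
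\begin{equation}\label{eq:g}
g\ge g(0)=1,\qquad g'\ge\alpha,\qquad g''-C_1(g')^2/g\ge\alpha^2 .
\end{equation}
Fix $0<\vartheta_1<\vartheta_2<1$ with $g(\vartheta_1)>\max|e|$. For small $\ell>0$ and much smaller $\delta_0>0$, define
\[
\delta=\delta_0\exp(-\ell^{-3/2}t),\qquad z=y-x-\delta e(x),\qquad\zeta=s(y)-s(x),\qquad r=\delta\,g(s(x)/\ell),
\]
and
\[
\Phi=|z|+M|\zeta|-r\qquad\text{for }s(x)\le\vartheta_2\ell .
\]
We write $r'=\delta g'/\ell$ and $r''=\delta g''/\ell^2$. The constants $C$ and those in $O(\delta)$ are independent of $\ell$, provided that $\delta_0$ is small in terms of $\ell$. The symbol $o(\cdot)$ refers to $\delta_0\to0$ with $\ell$ fixed.

For small $\ell$, the set $\widehat E\cap V$ meets $\{s\ge\vartheta_1\ell\}$ at a first time $t_1\le T_1$. By Lemma~\ref{lem:interior}, it has no point with $s>\vartheta_1\ell$ and $t\le t_1$. At a common point with $s=\vartheta_1\ell$ we have
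\[
\Phi(x,x,t_1)=\delta\big(|e|-g(\vartheta_1)\big)<0 .
\]
On the other hand, $\Phi\le0$ implies $|x-y|\le C\delta_0$. By compactness, for small $\delta_0$ the set $\cZ\cap\{\Phi\le0,\ t\le t_1\}$ therefore avoids $\{t\le2\sigma T\}$ and $\{s(x)=\vartheta_2\ell\}$. So $\Phi$ has a first contact $(x,y,t)$ with $s(x)<\vartheta_2\ell$.

At the contact, $\zeta=\nabla s(x)\cdot z+O(\delta^2)$ and $|z|+M|\zeta|=r\ge\delta$. With $\xi=z/|z|$ this gives
\begin{equation}\label{eq:z}
|z|\ge\frac r{M+2},\qquad\xi\cdot\nabla s=\frac\zeta{|z|}+O(\delta),
\end{equation}
where $\nabla s$ may be evaluated at $x$ or at $y$.

\medskip
\textbf{Step 2. Smoothing the corner.}
If $x$ and $y$ both lie on the wall, put $b=\gamma(\beta^*(y))+r'/2$, evaluated at the contact. Otherwise put $b=0$. Then $|b|<M$. If $\zeta=0$, choose smooth convex functions $k_j$ that converge uniformly to $M|\cdot|$, with $|k_j'|\le M$ and $k_j'(0)=-b$. If $\zeta\ne0$, put $k_j=M|\cdot|$, which is smooth near $\zeta$.

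Apply \eqref{eq:pen} to $\Phi_j=|z|+k_j(\zeta)-r$, and let $(x_j,y_j,t_j)$ now denote the resulting minima. Pass to a subsequence such that the $x_j$ are all on the wall or all off it, likewise for the $y_j$, and $k_j'(s(y_j)-s(x_j))\to\kappa$. Then $|\kappa|\le M$ and $\kappa\zeta=M|\zeta|$. The spatial gradients of $\Psi_j$ converge to those of $\Phi^\kappa=|z|+\kappa\zeta-r$, namely
\begin{equation}\label{eq:pq}
q=\xi+\kappa\nabla s(y),\qquad p=-\xi-(\kappa+r')\nabla s(x)+O(\delta).
\end{equation}
By \eqref{eq:z}, $1-C\delta\le|q|\le M+1$, and $p=-q+o(1)$.

\medskip
\textbf{Step 3. The boundary inequalities fail.}
We check \eqref{eq:viol} at $(x_j,y_j,t_j)$ for large $j$. By semicontinuity, it suffices to check the relevant strict inequalities for the limits $p$ and $q$. We use \eqref{eq:gamma}.

Let $\zeta\ne0$. If $x\in\pO$, then $\zeta>0$ and $\kappa=M$. Hence $p\cdot\nu\ge M-o(1)$ and $|p^\top|\le1+o(1)$, which suffices by the choice of $M$. If $y\in\pO$, the same bounds hold for $q$.

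Let $\zeta=0$ and $x,y\in\pO$. Then $|z|=\delta$, so \eqref{eq:P} gives $\gamma(\beta^*(y))\le\gamma(\beta_*(x))+C\delta$. Also $|p^\top|$ and $|q^\top|$ equal $1+O(\delta)$. If $x_j\in\pO$, then $s(y_j)-s(x_j)\ge0$, so $\kappa\ge-b$ by convexity. Therefore
\[
p\cdot\nu+\gamma(\beta_*(x))|p^\top|\ge-b+r'+\gamma(\beta_*(x))-C\delta\ge r'/2-C\delta .
\]
If $y_j\in\pO$, then $\kappa\le-b$, and
\[
q\cdot\nu-\gamma(\beta^*(y))|q^\top|\ge b-\gamma(\beta^*(y))-C\delta=r'/2-C\delta .
\]
Both quantities are positive for small $\ell$, because $r'\ge\alpha\delta/\ell$.

\medskip
\textbf{Step 4. Coupling the tangent planes.}
Let $m$ be the length of the projection of $\nabla s(y)$ onto $q^\perp$. Let $m_x$ be the length of the projection of $\nabla s(x)$ onto $p^\perp$. Since $-p=q+r'\nabla s(y)+O(\delta)$, we have
\[
\Big|\frac p{|p|}+\frac q{|q|}\Big|\le2r'm+C\delta .
\]
If $\zeta\ne0$, take $\mu=1$ and bases related by the rotation in the plane of $p$ and $q$.

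If $\zeta=0$, then $m\ge1/(2M+2)$ by \eqref{eq:z} and \eqref{eq:pq}. Let $X_1$ and $Y_1$ be the unit vectors along the two projections, complete them to nearby orthonormal bases, and put $\mu=m/m_x$. Then
\begin{equation}\label{eq:flat}
\nabla_{x,y}\zeta\cdot Z_i=\nabla s(y)\cdot Y_i-\mu\nabla s(x)\cdot X_i=0\qquad\text{for all }i.
\end{equation}
In both cases, with $C_0=C_0(d,M)\ge1$,
\begin{equation}\label{eq:close}
|\mu X_i-Y_i|+|\mu-1|\le C_0r'm+C\delta .
\end{equation}
In particular $|\mu^{-2}-1|<\sigma$ for small $\delta_0$.

We make the same construction at $(x_j,y_j,t_j)$ with the gradients of $\Psi_j$, so that the bases converge. The term containing $k_j''$ then drops out of \eqref{eq:two}, either by \eqref{eq:flat} or because $k_j''=0$. Letting $j\to\infty$ in Lemma~\ref{lem:two}, we obtain \eqref{eq:two} for $\Phi^\kappa$ at the contact.

Put $C_1=2(d-1)(M+2)C_0^2$. From \eqref{eq:z} and \eqref{eq:close},
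\begin{align*}
\sum_i\nabla^2|z|(Z_i,Z_i)&\le(d-1)\frac{(C_0r'm+C\delta)^2}{|z|}+C\delta\le C_1\frac{(r')^2}{r}m^2+C\delta,\\
\sum_i\kappa\nabla^2\zeta(Z_i,Z_i)&\le C(r'+\delta),\\
-\sum_i\nabla^2r(Z_i,Z_i)&\le-r''m^2+Cr'+o(\delta).
\end{align*}
By \eqref{eq:g}, the right-hand side of \eqref{eq:two} is at most $\delta(-\alpha^2m^2\ell^{-2}+C\ell^{-1})$.

\medskip
\textbf{Step 5. Conclusion.}
The component of $\xi$ orthogonal to $\nabla s(y)$ has length $m|q|$. Hence $|\xi\cdot e(x)|\le C(m+\delta)\le\frac12+Cm^2$, and
\[
\Phi^\kappa_t=\ell^{-3/2}\big(r+\delta\,\xi\cdot e(x)\big)\ge\ell^{-3/2}\delta\big(\tfrac12-Cm^2\big).
\]
Thus \eqref{eq:two} yields
\[
\tfrac12\ell^{-3/2}+\alpha^2\ell^{-2}m^2\le C\ell^{-1}+C\ell^{-3/2}m^2 .
\]
This is false for small $\ell$. Therefore $\widehat E$ and $V$ do not meet in $\Omega$.

If $\beta$ is locally Lipschitz, take $e=0$. A common point on the wall at a time $t_1$ gives $\Phi(x,x,t_1)=-\delta<0$. We now know that there are no common points with $s=\vartheta_2\ell$. So a first contact exists as in Step 1, and Steps 2--5 exclude it.
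\end{proof}

\subsection{Hyperbolic neighborhoods improve the contact angle}

Let $\rho$ satisfy \eqref{eq:rho}, and put $\varrho(x,t)=e^{\Lambda(T-t)}\rho(x)$. Then
\begin{equation}\label{eq:varrho}
\varrho_t\le\tr_\Pi\nabla^2\varrho\qquad\text{for all hyperplanes }\Pi .
\end{equation}
For $\eps>0$, let $E^\eps(t)$ be the set of endpoints $X(\eps)$ of the solutions of
\begin{equation}\label{eq:ode}
\dot X(\tau)=\varrho(X(\tau),t)\,w(\tau),\qquad X(0)\in E(t),
\end{equation}
over all measurable controls $w$ with $|w|\le1$. Inside $\Omega$, this is the closed neighborhood of $E(t)\cap\Omega$ of radius $\eps e^{\Lambda(T-t)}$ for $\dist_\rho$. On the wall it coincides with $E(t)$. By weak compactness of the controls, $E^\eps$ is relatively closed. It is bounded if $E$ is.

\begin{proposition}\label{prop:dilation}
Let the wall be mean concave, and let $\beta$ be arbitrary with $\|\beta\|<1$. If $E$ is a $\beta$-subflow on $[0,T)$, then $E^\eps$ is a $\beta^\eps$-subflow on $[0,T)$, where
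\[
\beta^\eps=\tanh(\artanh\beta+\eps).
\]
\end{proposition}
\begin{proof}
Let $\varphi|_{E^\eps}$ have a local minimum at $(y,t)$, and let a control $w$ steer $x\in E(t)$ to $y$. With $w$ fixed, the solution of \eqref{eq:ode} depends smoothly on its starting point and on $t$. Hence
\[
\psi(x',t')=\varphi\big(X(\eps;x',t'),t'\big)
\]
has a local minimum on $E$ at $(x,t)$. Variations of the starting point solve $\dot J=(\nabla\varrho\cdot J)w$. Let $p$ solve the adjoint equation
\[
\dot p=-(p\cdot w)\nabla\varrho,\qquad p(\eps)=\nabla\varphi(y,t).
\]
Then $p\cdot J$ is constant, and $\nabla\psi(x,t)=p(0)$.

\medskip
\textbf{Step 1. Interior points.}
Let $y\in\Omega$, so that the whole trajectory lies in $\Omega$. If $\nabla\varphi=0$ and $\nabla^2\varphi=0$, the same holds for $\psi$, and $\varphi_t=\psi_t\le0$. By (V2) we may now assume that $\nabla\varphi\ne0$. Then $p$ never vanishes.

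Replacing $w$ by $w+\eta(\tilde w-w)$ changes $\varphi(X(\eps),t)$ by $\eta\int_0^\eps\varrho\,p\cdot(\tilde w-w)\,d\tau+o(\eta)$. Minimality therefore forces $w=-p/|p|$ almost everywhere.

Let $J_1(0),\dots,J_{d-1}(0)$ be an orthonormal basis of $p(0)^\perp$. Each $J_i$ stays orthogonal to $p$, and hence to $w$. Since $\dot J_i$ is parallel to $w$, the $J_i$ stay orthonormal. The vector $W=\partial_{t'}X-\sum_i\partial^2_{J_i(0)}X$ satisfies $W(0)=0$ and
\[
\dot W=(\nabla\varrho\cdot W)\,w+\big(\varrho_t-\tr_{p^\perp}\nabla^2\varrho\big)w .
\]
By \eqref{eq:varrho},
\[
\frac d{d\tau}(p\cdot W)=|p|\big(\tr_{p^\perp}\nabla^2\varrho-\varrho_t\big)\ge0 .
\]
The chain rule now gives $0\ge\mathcal L[\psi]=\mathcal L[\varphi]+p(\eps)\cdot W(\eps)\ge\mathcal L[\varphi]$.

\medskip
\textbf{Step 2. Wall points.}
Let $y\in\pO$. Then $x=y$, and $X\equiv y$ for every control. Suppose first that $(\nabla\varphi)^\top=0$. In this case the boundary inequality does not depend on the coefficient. Since $\varphi$ is also a test function for $E\subset E^\eps$, we are done.

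Otherwise, solve $\dot p=|p|\nabla\varrho=-e^{\Lambda(T-t)}|p|\nu$ backward from $p(\eps)=\nabla\varphi$, and use the control $w=-p/|p|$. The tangential part $p^\top$ is constant. Therefore
\[
\Theta(\tau):=\artanh\frac{p\cdot\nu}{|p|}=\arsinh\frac{p\cdot\nu}{|p^\top|}
\qquad\text{satisfies}\qquad\dot\Theta=-e^{\Lambda(T-t)}\le-1 .
\]
For all $\eta,N>0$, the function $\psi+\eta s-Ns^2$ has a local minimum on $E$ at $(y,t)$. Its gradient $p(0)-\eta\nu$ is not normal to the wall, so its value under $\mathcal L$ is positive for large $N$. Hence it satisfies the boundary inequality. Letting $\eta\to0$ gives $\Theta(0)\le-\artanh\beta_*(y)$. It follows that $\Theta(\eps)\le-\artanh\beta_*(y)-\eps$, which is the boundary inequality for $\varphi$ with coefficient $\beta^\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avoid} in case {\rm(b)}]
Choose $\eps$ so small that $E^\eps(0)\cap V(0)=\emptyset$. We have $\inf(\beta^\eps-\beta)>0$, and adding a constant preserves \eqref{eq:P}. So there is a directionally Lipschitz $\tilde\beta$ with $\beta\le\tilde\beta\le\beta^\eps$. If $\beta$ is continuous, $\tilde\beta$ can be taken smooth. Now $E^\eps\supset E$ is a bounded $\tilde\beta$-subflow and $V$ is a $(-\tilde\beta)$-subflow, so case (a) applies.
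\end{proof}

\section{Convergence result}\label{sec:conv}

Fix a sequence $h\to0$ and discrete flows $E^h$ from a bounded set $E_0$. Let $\cE$ be the set of cluster points of sequences $(x_h,t_h)$ with $x_h\in E^h(t_h)$. Define $\cV$ in the same way from the complements $\cO\setminus E^h(t_h)$. The next two lemmas hold for every $\beta$.

\begin{lemma}[Discrete barriers]\label{lem:barrier}
Let $B$ be an open ball, and let $\varphi$ be smooth on $Q=(\overline B\cap\cO)\times[t_1,t_2]$. Assume that at each zero of $\varphi$ there is a unit vector $w$ with $w\cdot\nabla\varphi<0$ such that
\begin{gather}
\min\Big\{\frac{\varphi_t}{|\nabla\varphi|},\frac{\varphi_t}{|w\cdot\nabla\varphi|}\Big\}>\dv\frac{\nabla\varphi}{|\nabla\varphi|},\label{eq:b1}\\
w\cdot\nu<0\quad\text{and}\quad\nabla\varphi\cdot\nu+\beta_*|\nabla\varphi|>0\qquad\text{if the zero lies on the wall.}\label{eq:b2}
\end{gather}
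Assume also that $\varphi>0$ on $\cE\cap(\partial B\times[t_1,t_2])$. Then, for small $h$ and $t_1\le kh\le t_2-h$,
\[
\varphi(\cdot,kh)\ge0\text{ on }E_k\cap B\quad\Longrightarrow\quad\varphi(\cdot,(k+1)h)\ge0\text{ on }E_{k+1}\cap B .
\]
\end{lemma}
\begin{proof}
Let $n_0$ be a smooth field with $|n_0|\le1$ and $n_0=\nu$ on the wall. Put
\[
n=\eta(\varphi)\frac{\nabla\varphi}{|\nabla\varphi|}+(1-\eta(\varphi))\,n_0,
\]
where the cutoff $0\le\eta\le1$ has small support and equals $1$ near $0$. Then $|n|\le1$. By \eqref{eq:b2}, \eqref{eq:bh} and compactness, $n\cdot\nu+\beta_h\ge0$ on the wall part of $Q$ for small $h$.

We claim that, for small $h$ and under the hypothesis on $E_k$,
\begin{equation}\label{eq:claim}
h^{-1}d_{E_k}>\dv n(\cdot,(k+1)h)\qquad\text{on }G_0:=E_{k+1}\cap B\cap\{\varphi(\cdot,(k+1)h)<0\}.
\end{equation}
Suppose that this fails at points $x_h$, with $(x_h,kh)\to(x,t)$ along a subsequence. Then $x\in B$ by the assumption on $\partial B$. Moreover $\varphi(x,t)=0$, because $d_{E_k}(x_h)\le Ch$. With derivatives taken at $(x,t)$, we have $-\varphi(x_h,kh)\ge h\varphi_t-o(h)$.

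If $\varphi(x_h,kh)<0$, then $d_{E_k}(x_h)\ge-\varphi(x_h,kh)/(|\nabla\varphi|+o(1))$. If $\varphi(x_h,kh)\ge0$, we follow the ray from $x_h$ in the direction $w$. It stays in $\cO$ for a fixed length, and it enters $\{\varphi(\cdot,kh)<0\}$ within length $\varphi(x_h,kh)/|w\cdot\nabla\varphi|+o(h)$. This bounds $-d_{E_k}(x_h)$. In both cases $\liminf h^{-1}d_{E_k}(x_h)$ is at least the minimum in \eqref{eq:b1}, a contradiction. This proves \eqref{eq:claim}.

For small $h$, the set $G_0$ stays away from $\partial B$. Let $D=B\cap\Omega\cap\{\varphi(\cdot,(k+1)h)<c\}$ and $G=E_{k+1}\cap D$, with $c<0$ close to $0$. Let $S$ be the area of $E_{k+1}\cap\partial D\cap\Omega$. For almost every such $c$, comparison with $E_{k+1}\setminus D$ and the divergence theorem give
\[
P(E_{k+1};D)+\int_{\pO}\beta_h\chi_G+\frac1h\int_Gd_{E_k}\le S\le P(E_{k+1};D)+\int_G\dv n-\int_{\pO}(n\cdot\nu)\chi_G .
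\]
Thus $\int_G(h^{-1}d_{E_k}-\dv n)\le0$, and $|G|=0$ by \eqref{eq:claim}. Letting $c\uparrow0$ gives $|G_0|=0$. Since $E_{k+1}$ is normalized, $G_0$ is empty.
\end{proof}

\begin{lemma}[Consistency]\label{lem:cons}
The set $\cE$ is a bounded $\beta$-subflow with $\cE(0)\subset\overline{E_0}$. The set $\cV$ is a $(-\beta)$-subflow with $\cV(0)\subset\overline{\cO\setminus E_0}$.
\end{lemma}
\begin{proof}
The complements minimize the analogue of \eqref{eq:mms} with $-\beta_h$ under bounded perturbations. So it suffices to treat $\cE$. Suppose that $\varphi|_\cE$ has a local minimum $0$ at $(x_0,t_0)$, with $t_0>0$, at which \eqref{eq:alt} fails.

Assume first that $\nabla\varphi\ne0$. If $x_0\in\Omega$ or $\nabla\varphi\cdot\nu>0$, then \eqref{eq:b1} and \eqref{eq:b2} hold at this point with $w=-\nabla\varphi/|\nabla\varphi|$. In the remaining case $(\nabla\varphi)^\top\ne0$, and we replace $\varphi$ by $\varphi+\eta s-Ns^2$. We choose $\eta>0$ small, then $w$ with $w\cdot\nu<0$ and $w\cdot\nabla\varphi<0$, and finally $N$ so large that \eqref{eq:b1} holds.

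These conditions persist near $(x_0,t_0)$. After adding a quartic term, the minimum is strict. Apply Lemma~\ref{lem:barrier} to $\varphi-c$, with small $c>0$, on a small cylinder around $(x_0,t_0)$. Induction on $k$ gives $\varphi(x_0,t_0)\ge c$, a contradiction.

By (V2), the only other case is $x_0\in\Omega$, $\nabla\varphi=0$, $\nabla^2\varphi=0$ and $\varphi_t>0$. Then $\cE(t_0-\tau)$ misses $\{|x-x_0|^2\le4d\tau\}$ for small $\tau>0$. The barrier $|x-x_0|^2+2d(t-t_0-\tau)$ on $[t_0-\tau,t_0+\tau/2]$ shows that $(x_0,t_0)\notin\cE$, again a contradiction.

Finally, let $x_0\notin\overline{E_0}$. Take $B$ and $f_0$ as in \eqref{eq:f0}, with $\overline B\cap\overline{E_0}=\emptyset$. Let $c$ be a regular value of $f_0$ between $f_0(x_0)$ and $\min_{\partial B}f_0$. For large $N$, the function $f_0-c+Nt$ is a barrier on a short interval $[0,t_2]$. Hence $x_0\notin\cE(0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
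For (i), apply Proposition~\ref{prop:avoid} to $\{u\ge\lambda\}$ and $\{v\le\lambda'\}$ with $0\le\lambda'<\lambda$. Uniqueness follows.

For (ii), take any sequence $h\to0$. Let $\overline u$ and $\underline u$ be the upper and lower relaxed limits of $u^h$, that is, the $\limsup$ and $\liminf$ of $u^h(y,t')$ as $h\to0$ and $(y,t')\to(x,t)$. They take values in $[0,\max u_0]$ and vanish outside a fixed compact set. For $\lambda>0$ outside a countable set, let $\cE^\lambda$ and $\cV^\lambda$ be the limit sets of the flows in Definition~\ref{def:discrete}. Then
\[
\{\overline u\ge\lambda\}=\bigcap_{0<\lambda'<\lambda}\cE^{\lambda'}\quad(\lambda>0),\qquad\{\underline u\le\lambda\}=\bigcap_{\lambda'>\lambda}\cV^{\lambda'}\quad(\lambda\ge0).
\]
By Lemma~\ref{lem:cons} and (V1), $\overline u$ is a subsolution, $\underline u$ is a supersolution, and $\overline u(\cdot,0)\le u_0\le\underline u(\cdot,0)$. Part (i) gives $\overline u=\underline u$ in $\Omega\times[0,\infty)$. The common value is the unique viscosity solution, and the convergence is locally uniform.

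For (iii), apply Proposition~\ref{prop:avoid} to $\cE$ and $\{\underline u\le\lambda'\}$ for $\lambda'<\lambda$, and to $\{\overline u\ge\lambda'\}$ and $\cV$ for $\lambda'>\lambda$. Along every sequence $h\to0$, we obtain $\cE\subset\{u\ge\lambda\}$ and $\cV\subset\{u\le\lambda\}$ away from the wall. The statements up to the wall follow from the last sentence of Proposition~\ref{prop:avoid}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:stab}}]
Let $\eps$ be larger than the maximum in the statement, and let $T>t$. By symmetry, it suffices to bound $\tilde u(y,t)$ from below when $\lambda:=u(x,t)>0$. Put $E=\{\overline u\ge\lambda\}$. Since $\beta^\eps\ge\tilde\beta$, Proposition~\ref{prop:dilation} shows that $E^\eps$ is a $\tilde\beta$-subflow. It contains $(y,t)$, and $u_0\ge\lambda-\omega(\eps e^{\Lambda T})$ on $E^\eps(0)$. Proposition~\ref{prop:avoid} gives $\tilde u(y,t)\ge\lambda-\omega(\eps e^{\Lambda T})$. The modulus $\omega$ is subadditive with $\omega(0+)=0$, so it is continuous. We conclude by letting $\eps$ and $T$ decrease.
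\end{proof}

\begin{remark}
We do not know whether mean concavity can be dropped from {\rm(b)}; it never holds for a bounded container. A weaker statement is true for every $\Omega$. Let $\beta$ be a uniform limit of directionally Lipschitz functions. Then the scheme for $\beta+c$ converges almost everywhere, for all but countably many constants $c$ with $\|\beta+c\|<1$.

Indeed, if $c<c'$, a directionally Lipschitz function lies between $\beta+c$ and $\beta+c'$. So subsolutions for $\beta+c'$ lie below supersolutions for $\beta+c$ in $\Omega$. Fix an upper relaxed limit $\overline u_c$ for each $c$. The function $c\mapsto\iint e^{-t}\overline u_c\,dx\,dt$ is monotone, and at its continuity points all relaxed limits agree almost everywhere.
\end{remark}

\section{A non-convergence result}\label{sec:counter}

In this section $\Omega=\{(x,y):y>0\}$. We use a droplet whose contact point first recedes past the origin and then tries to advance again. Small defects accumulate at the origin from the left. The sign of the last defect that the scheme can resolve will decide the outcome.

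Fix a small $\eps>0$, put $R=7\eps^{-2}$ and $t_*=\log8$, and let
\[
G(y,t)=\eps\big(1-4e^{-t}\cos y+4e^{-4t}\cos2y\big),\qquad g^\pm=G\pm\eps^2\big(2t+\sqrt{1+y^2}\big).
\]
The function $G$ solves the heat equation, and
\[
G(0,0)=\eps,\qquad G(0,\log2)=-\tfrac34\eps,\qquad G(0,t_*)>\tfrac12\eps .
\]
For small $\eps$ we have $|G_y|<1$, $|g_y^\pm|<1$, $g_y^\pm(0,t)=0$, and $\pm g^\pm>5$ for $y\ge R$. Moreover,
\begin{equation}\label{eq:graph}
\pm\Big(g^\pm_t-\frac{g^\pm_{yy}}{1+(g^\pm_y)^2}\Big)\ge\eps^2-C\eps^3>0 .
\end{equation}
Choose a continuous compactly supported function $0\le u_0\le2$ such that
\[
u_0=\min\{2,(1+G(y,0)-x)_+\}\qquad\text{on }[-2R,2R]\times[0,2R].
\]
Let $U\subset U'$ be the open discs of radii $\eps/40$ and $\eps/20$ centered at $(\eps/4,\eps/8)$.

\begin{lemma}\label{lem:defect}
Let $\beta$ be smooth and supported in $(-\eps^2,0)$, and let $u$ be the solution of \eqref{eq:ls}.
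\begin{enumerate}[label=\rm(\roman*)]
\item If $\beta(a)=-3/4$ and $\beta\le0$ on $[a,\infty)$, then $u(\cdot,t_*)\ge1+\eps/8$ on $\overline{U'}$.
\item If $\beta(a)=3/4$ and $\beta\ge0$ on $[a,\infty)$, then $u(\cdot,t_*)\le1$ on $\overline{U'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The solution is continuous up to the wall, and $0\le u\le2$. We work on $0\le t<3$. Consider a smooth region that moves outward no faster than curvature flow. It is a $\beta$-subflow if its angle at each contact point is at least $\arccos(-\beta)$. This is because the gradient of a test function at such a point lies in the cone spanned by the two inner normals.

In particular, the discs of radius $\sqrt{9-2t}$ centered at $(\pm5,y)$, with $0\le y\le R$, give subflows for both $\beta$ and $-\beta$. By Proposition~\ref{prop:avoid}, $u=2$ near $\{-5\}\times[0,R]$ and $u=0$ near $\{5\}\times[0,R]$.

(i) We claim that
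\[
E=\{u=2\}\cup\{-5\le x\le g^--\eps/8\}\cup\{-5\le x\le a-y\}
\]
is a $\beta$-subflow. The sides $x=-5$ lie in the interior of the first set. The third set is a static wedge of angle $\pi/4>\arccos(3/4)$. The second set satisfies the interior inequality by \eqref{eq:graph}. Its contact angle is $\pi/2$, and its contact point lies either where $\beta\le0$ or inside the wedge. This proves the claim.

We have $u_0\ge1+\eps/8$ on $E(0)$, so $u\ge1+\eps/8$ on $E$. Finally, $\overline{U'}\subset E(t_*)$.

(ii) Let $t_a<\log2$ be the first time at which $g^+(0,t)=a$. Before $t_a$, the set $\{u=0\}\cup\{g^+\le x\le5\}$ is a $(-\beta)$-subflow, and $u_0\le1$ on its initial slice. By continuity, $u(\cdot,t_a)\le1$ on $\{g^+(y,t_a)\le x\le5\}$. This set contains the wedge $W=\{a+y\le x\le5\}$.

From time $t_a$ on, $\{u=0\}\cup W$ is a $(-\beta)$-subflow. Hence $u(\cdot,t_*)\le1$ on $W\supset\overline{U'}$.
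\end{proof}

\begin{lemma}\label{lem:L1}
Fix $h$, $k$, a bounded set $E_0$, and a coefficient $\beta$ with $\|\beta\|\le3/4$. Suppose that the $k$th set of every discrete flow from $E_0$ with coefficient $\beta$ contains (resp.\ misses) $U'$. Then there is $\eta>0$ such that the $k$th set of every discrete flow from $E_0$ with coefficient $\tilde\beta$ contains (resp.\ misses) $U$, whenever $\|\tilde\beta\|\le3/4$ and $\|\tilde\beta-\beta\|_{L^1}\le\eta$.
\end{lemma}
\begin{proof}
We use the density estimates up to the wall from \cite[Section 5]{BK}. If $F$ is a normalized minimizer or its complement, then $|F\cap B_r(z)|\ge cr^2$ for $z\in\overline F$ and $r\le r_0$. Here $c$ and $r_0$ depend on the coefficient only through the bound $3/4$.

Take coefficients $\beta_m\to\beta$ in $L^1$ and corresponding flows $(E_i^m)_{i\le k}$. Their perimeters are bounded for $i\ge1$, so a subsequence converges in $L^1$ to sets $E_i$, which we normalize. By the density estimates, the sets and their complements converge locally in the Hausdorff sense. If $E_i$ is empty, then so is $E_i^m$ for large $m$. Otherwise $d_{E_i^m}\to d_{E_i}$ locally uniformly.

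The wall terms for $\beta_m$ and $\beta$ differ by at most $\|\beta_m-\beta\|_{L^1}$. By lower semicontinuity, $(E_i)$ is therefore a discrete flow for $\beta$. Hausdorff convergence shows that $E_k^m$ contains (resp.\ misses) $U$ for large $m$, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:counter}}]
Put $\lambda_1=1+\eps/24$ and $\lambda_2=1+\eps/12$. We choose inductively smooth bumps $b_j\ge0$ with maximum $3/4$. Their supports are disjoint intervals in $(-\eps^2,0)$, ordered from left to right and accumulating only at $0$.

Suppose that $b_1,\dots,b_J$ have been chosen, and put $\beta_J=\sum_{j\le J}(-1)^jb_j$. By Lemma~\ref{lem:defect} and Theorem~\ref{thm:main}(iii), there is $h_J<1/J$ for which the scheme with coefficient $\beta_J$ behaves as follows at time $t_*$:
\begin{itemize}
\item if $J$ is odd, every discrete flow from $\{u_0\ge\lambda_2\}$ contains $U'$;
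\item if $J$ is even, every discrete flow from $\{u_0\ge\lambda_1\}$ misses $U'$.
\end{itemize}
Let $\eta_J<1/J$ be given by Lemma~\ref{lem:L1}, and place all later bumps in $(-\eta_J,0)$.

The function $\beta=\sum_j(-1)^jb_j$ is smooth away from $0$, and $\|\beta-\beta_J\|_{L^1}\le\eta_J$ for every $J$. So both statements above hold for the coefficient $\beta$, with $U$ in place of $U'$.

By the density estimates, each minimizer has a smallest and a largest normalized representative. Hence there are a smallest and a largest discrete flow, and both increase with the initial set. It follows that every discrete flow from $\{u_0\ge\lambda\}$, with $\lambda_1\le\lambda\le\lambda_2$, contains $U$ at time $t_*$ for odd $J$ and misses it for even $J$. Definition~\ref{def:discrete} now gives the stated inequalities.
\end{proof}

\end{document}
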